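\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\Sph}{\mathbb S^2}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}
\title{\bf Discrete meromorphic functions on surfaces of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study branched circle packings of the Riemann sphere whose pattern is a triangulated surface of genus $g\ge1$. We prove that a meromorphic function with simple critical points and degree at least $g$ has discrete counterparts on all sufficiently fine approximating triangulations of bounded degree without short cycles, and that they converge to it. At most $3g$ of their branch points are generalized, whatever the degree. We also prove the conjecture of Ashe, Crane and Stephenson that discrete Weierstrass functions on symmetric tori need no generalized branching. One estimate in the first proof uses the idea of Ge and Xu of dividing the angle defect by an area element, and the equation solved in the second can be written in the same form.
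\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and preliminaries}

Every compact Riemann surface is a branched cover of the sphere. Circle packing has discrete versions of many theorems of function theory \cite{St}, and one would like a discrete version of this one.

Let $M$ be a closed oriented surface of genus $g\ge1$ with a simplicial triangulation $\T=(V,E,F)$. Write $i\sim j$ if $ij\in E$. Call a metric on $M$ \emph{standard} if it has curvature $-1$, or is flat with area $1$.

\begin{theorem}[Thurston \cite{Th}]\label{thurston}
The triangulation $\T$ is the pattern of a circle packing for some standard metric. The radii are uniquely determined by $\T$.
\end{theorem}

This packing is the domain of a discrete function. The range is a second packing with the same pattern. A \emph{traditional packing} of $\T$ on the unit sphere $\Sph$ is a family of round discs $D_i$, $i\in V$, such that $D_i$ and $D_j$ are externally tangent when $i\sim j$. Each oriented triangle selects one of the two interstices between its three discs. The sides of the interstices at $i$ wind around $\partial D_i$ some number $1+m_i$ of times. Gluing the interstices to $(1+m_i)$-fold covers of the discs, branched at their centers, gives a branched covering $M\to\Sph$.

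Rodin and Sullivan \cite{RS} proved that circle packings approximate the Riemann mapping. Dubejko \cite{Du} treated Blaschke products, and Bowers and Stephenson \cite{BS1} constructed packings of the sphere with polynomial branching. In positive genus there is a further obstacle. Circles that close up around every vertex need not close up around a handle, and the discrete data $m_i$ leave no parameter with which to remove this holonomy.

Ashe, Crane and Stephenson \cite{ACS} describe the existence and uniqueness of discrete meromorphic functions as the principal remaining gap in the foundations of the subject. They introduced generalized branching to supply the missing parameters. We use its formulation by metric balls \cite{Cr}; see also \cite[\S8]{ACS}.

\begin{definition}\label{dmf}
A \emph{discrete meromorphic function} of degree $d$ on $\T$ consists of an orientation preserving branched covering $\Phi:M\to\Sph$ of degree $d$, points $c_i\in M$ and radii $r_i\in(0,\pi)$, with the following properties in the length metric pulled back by $\Phi$.
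\begin{itemize}
\item[(1)] The open balls $B(c_i,r_i)$ are pairwise disjoint.
\item[(2)] For $i\sim j$, the points $c_i,c_j$ are joined by a shortest path of length $r_i+r_j$.
\item[(3)] These paths define a map of the $1$-skeleton that is a uniform limit of restrictions of orientation preserving homeomorphisms of $M$.
\end{itemize}
A branch point is \emph{traditional} if it is the center of a ball whose closure contains no other branch point. Otherwise it is \emph{generalized}.
\end{definition}

The limit in (3) allows several edges to pass through one branch point. Away from the generalized branch points, $\Phi$ maps the balls onto exactly tangent round discs.

\begin{question}[cf.\ \cite{ACS}]\label{q1}
Does generalized branching suffice to construct discrete meromorphic functions in positive genus, and do they converge to the classical ones under refinement?
\end{question}

On the sphere, Schramm \cite{Sch} proved that every triangulation is the pattern of a packing by balls of any given Riemannian metric. This cannot hold for a fixed metric in positive genus, as Theorem \ref{thurston} shows. Kelner \cite{Ke} composed Thurston's packing with a classical meromorphic function, which gives only approximate circles. To our knowledge, exact examples have come only from lifting packings through simplicial branched covers, from special symmetric configurations, and from the numerical experiments in \cite{ACS}.

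Those experiments also suggested that generalized branching is sometimes unnecessary. Suppose that $M$ is a torus and that $\T$ has two commuting translational symmetries of order two. They generate a group $\Gamma\cong\mathbb Z_2\times\mathbb Z_2$ that acts freely and preserves orientation. Let $\omega=\{v_1,\dots,v_4\}$ be an orbit of vertices. No two of them are adjacent, since the involution exchanging them would fix the midpoint of their edge.

Remove the open star of $v_4$. A \emph{Weierstrass label} assigns the hyperbolic radius $\infty$ to the neighbors of $v_4$ and finite radii to the other vertices, so that the angle sum is $4\pi$ at $v_1,v_2,v_3$ and $2\pi$ at every other interior vertex. Laying out the circles along loops defines its holonomy.

\begin{conjecture}[Ashe--Crane--Stephenson {\cite[\S2.3]{ACS}}]\label{conj}
A Weierstrass label has trivial holonomy.
\end{conjecture}

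\subsection{Main results}

Let $X=(M,J)$ be a Riemann surface with standard metric $h$. We say that triangulations $\T_n$ \emph{approximate} $X$ if their vertex degrees are uniformly bounded and $\T_n$ is the geodesic triangulation of a circle packing for a standard metric $h_n$, where $h_n\to h$ smoothly and the largest radius tends to $0$. Vertices are then points of $M$. We say that $\T_n$ has \emph{no short cycles} in an open set $O$ if every simple closed edge path in $O$ of length $3$ or $4$ bounds one triangle or two adjacent triangles.

For example, the hexagonal refinements of a fixed triangulation approximate its equilateral surface \cite{BS2}. They eventually have no short cycles away from the original vertices of degree at most $4$.

\begin{theorem}\label{mainA}
Let $f$ be a nonconstant meromorphic function of degree $d$, with polar divisor $D$, on a compact Riemann surface $X$ of genus $g\ge1$. Suppose that either
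\begin{itemize}
\item[(i)] the critical points of $f$ are simple and $H^0(X,K_X-2D)=0$, or
\item[(ii)] $d\ge 2g+2$.
\end{itemize}
Let $\T_n$ approximate $X$ and have no short cycles in a fixed neighborhood $O$ of the critical points of $f$. Then for all large $n$ there is a discrete meromorphic function $(\Phi_n,c,r)$ of degree $d$ on $\T_n$ with the following properties.
\begin{itemize}
\item[(1)] Its $2d+2g-2$ branch points are simple, and at most $3g$ of them are generalized.
\item[(2)] As $n\to\infty$, we have $\Phi_n\to f$ uniformly, $\max_i r_i\to0$ and $\max_i d_h(c_i,i)\to0$.
\end{itemize}
\end{theorem}

The vanishing condition in (i) is automatic for $d\ge g$. In particular the theorem applies to the Weierstrass function of every torus, without any symmetry, and to the hyperelliptic function of every surface of genus two. It answers Question \ref{q1} for the functions and triangulations described. We make no uniqueness claim in this generality.

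The second theorem needs neither fineness nor a degree bound.

\begin{theorem}\label{mainB}
Conjecture \ref{conj} is true. Moreover, for $\T,\Gamma,\omega$ as above, the following are equivalent.
\begin{itemize}
\item[(1)] There is a traditional packing of $\T$ on $\Sph$ with $m_i=1$ on $\omega$ and $m_i=0$ elsewhere.
\item[(2)] There is a Weierstrass label.
\item[(3)] No simple closed edge path of length at most $4$ avoids $\omega$ and bounds a disc containing exactly one vertex of $\omega$.
\item[(4)] The normalized Ricci flow \eqref{flow} converges for every normalized $\Gamma$-invariant initial value.
\end{itemize}
The packing in (1) is unique up to M\"obius transformations.
\end{theorem}

Ge and Xu \cite{GX} proposed to replace the angle defect $K_i$ of a circle packing metric by $R_i=K_i/r_i^2$, or more generally by $K_i/A_i$ for an area element $A_i$ that admits a Ricci potential. It is this quotient that behaves like Gauss curvature. Such a quotient appears twice below. For Theorem \ref{mainA}, we show that an upper bound on $R_i$ survives the formation of branch points and forces asymptotic conformality. This is the a priori estimate for a degree argument. For Theorem \ref{mainB}, we choose $A_i$ so that the equation $K_i/A_i\equiv1$ describes spherical packings exactly, and we solve it by the Ricci flow.

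Section \ref{s2} contains the estimate for the curvature $R$. Section \ref{s3} applies it to ball packings in a family of conformal metrics. Theorems \ref{mainA} and \ref{mainB} are proved in Sections \ref{s4} and \ref{s5}, and Section \ref{s6} collects some remaining questions.

\section{Circle packing metrics with curvature bounded above}\label{s2}

A function $r:V\to(0,\infty)$ makes each face a Euclidean triangle with sides $r_i+r_j$. Let $K_i$ be $2\pi$ minus the angle sum at $i$, so that $\sum K_i=2\pi\chi(M)$, and put $R_i=K_i/r_i^2$.

\begin{definition}
The metric $r$ is \emph{$\Lambda$-tame} if
\[
r_i\le\Lambda r_j\ \text{ for } i\sim j,\qquad \sum_i r_i^2\le\Lambda,\qquad R_i\le\Lambda\ \text{ for all } i.
\]
\end{definition}

No lower bound on $R$ is required, and none will be available near a branch point.

\begin{proposition}\label{key}
If $r$ and $r'$ are $\Lambda$-tame, then
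\[
\sum_{ij\in E}|r_ir'_j-r_jr'_i|\le C\max_i(r_i+r_i'),
\]
where $C$ depends only on $\Lambda$, $g$ and the largest vertex degree.
\end{proposition}

\begin{proof}
The positive parts of the $K_i$ sum to at most $\Lambda^2$. The Gauss--Bonnet formula gives $\sum|K_i|\le C$, and likewise $\sum|K'_i|\le C$.

Put $u_i=\log(r_i/r_i')$. In a triangle $ijk$, the derivative of the angle at $i$ with respect to $\log r_j$ is the inradius divided by $r_i+r_j$. This is symmetric in $i,j$. It is bounded below along the segment from $\log r'$ to $\log r$, where ratios of adjacent radii stay at most $\Lambda$. Angles are scale invariant, so integration along the segment gives
\[
K_i-K'_i=\sum_{j\sim i}w_{ij}(u_i-u_j),\qquad w_{ij}=w_{ji}\ge 1/C .
\]
Multiply by $\tanh u_i$ and sum over $i$:
\[
\sum_{ij\in E}w_{ij}(u_i-u_j)(\tanh u_i-\tanh u_j)\le C .
\]
Since $|u_i-u_j|\le2\log\Lambda$ on edges, it follows that $\sum_{ij\in E}(u_i-u_j)^2/\cosh^2u_i\le C$. On the other hand,
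\[
|r_ir_j'-r_jr_i'|\le Cr_ir_i'|u_i-u_j|=C\,\frac{r_i^2+r_i'^2}{2}\cdot\frac{|u_i-u_j|}{\cosh u_i}.
\]
Apply the Cauchy--Schwarz inequality and use $\sum_i(r_i^2+r_i'^2)^2\le2\Lambda\max_i(r_i+r'_i)^2$.
\end{proof}

\section{Ball packings in a family of conformal metrics}\label{s3}

\subsection{Deforming the function}

Let $T_{g,k}$ be the Teichm\"uller space of $M$ with $k$ marked points, where $k\ge1$ if $g=1$. Its real dimension is $6g-6+2k$. Suppose that $f$ has only simple critical points. We call $k$ of them, $p_1,\dots,p_k$, \emph{movable} if the following holds. There is a closed coordinate ball $B\subset T_{g,k}$, centered at the class $\tau=0$ of $(X,p_1,\dots,p_k)$, with smooth families of complex structures $J_\tau$ on $M$ and $J_\tau$-meromorphic functions $f_\tau$, such that
\begin{itemize}
\item $J_0=J$ and $f_0=f$;
\item $(M,J_\tau,p_1,\dots,p_k)$ represents $\tau$;
\item each $p_a$ is a critical point of $f_\tau$.
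\end{itemize}

\begin{lemma}\label{movable}
A function $f$ as in Theorem \ref{mainA} is a uniform limit of meromorphic functions of degree $d$ on $X$ that have only simple critical points, $k=2d-g-2$ of which are movable.
\end{lemma}

\begin{proof}
First we reduce (ii) to (i). Write $f$ as a quotient of two sections of $L=\mathcal O(D)$. Since $d-3\ge2g-1$, the sections of $L$ realize every $2$-jet at every point $p$. The pairs of sections with linearly dependent $2$-jets at $p$ therefore have codimension two. So a generic nearby pair has independent $2$-jets everywhere, and its quotient satisfies (i).

Assume (i). By Serre duality, $H^1(X,f^*T_{\Sph})=0$. We use two standard consequences \cite[Ch.~3]{Se}. First, the meromorphic functions on $X$ near $f$ form a complex manifold $\mathcal M$ of dimension $h^0(f^*T_{\Sph})=2d+1-g$. Second, let $\mathcal H$ be the space of nearby branched coverings with variable source, which has the critical values as coordinates. Then the map from $\mathcal H$ to the Teichm\"uller space of $M$ is a submersion. Indeed, its differential is the connecting map $H^0(f^*T_{\Sph}/T_X)\to H^1(T_X)$, whose cokernel embeds in $H^1(f^*T_{\Sph})$.

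Consider the map $\mathcal M\to X^{2d+2g-2}$ that records the critical points. Each fiber lies in finitely many orbits of the M\"obius group. To see this, note that the critical divisor determines $L^2\otimes K_X$, and so determines $L$ up to finitely many choices. For fixed $L$, the Wronskian map on the Grassmannian of pencils in $H^0(L)$ is given by linear forms in the Pl\"ucker coordinates with no common zero. It is therefore a finite map.

Thus the fibers have dimension three, and the rank is $k=2d-g-2$ on a dense open subset of $\mathcal M$. At a point of this subset, some $k$ of the critical points define a submersion $\mathcal M\to X^k$. Marking them gives a submersion $\mathcal H\to T_{g,k}$. A local section, smoothly trivialized, is the required family. When $g=1$ we have $d\ge2$, so $k\ge1$.
\end{proof}

Since $(2d+2g-2)-k=3g$, a diagonal argument reduces Theorem \ref{mainA} to the following statement.

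\begin{theorem}\label{reduced}
Suppose that $f$ has only simple critical points and that $p_1,\dots,p_k$ are movable. Let $\T_n$ be as in Theorem \ref{mainA}. For large $n$ there is a discrete meromorphic function on $\T_n$ of the form $\Phi_n=f_{\tau_n}$, for which $p_1,\dots,p_k$ are traditional, and
\[
\tau_n\to0,\qquad \max_i r_i\to0,\qquad \max_i d_h(c_i,i)\to0 .
\]
\end{theorem}

We keep these assumptions until the end of Section \ref{s4}. Fix $\delta>0$ such that $4\delta$ is less than the injectivity radius of $h$ and the $4\delta$-neighborhood of the critical set $\Crit f$ lies in $O$. Shrink $B$ so that the critical points of every $f_\tau$ are simple and within $\delta$ of $\Crit f$, and so that the following holds.
\begin{itemize}
\item[(E)] If $\tau,\tau'\in B$ and a biholomorphism $(M,J_\tau)\to(M,J_{\tau'})$ fixes each $p_a$ and is homotopic to the identity as a map of $M$, then $\tau=\tau'$ and the map is the identity.
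\end{itemize}
This is possible because the mapping class group acts properly discontinuously, and an automorphism homotopic to the identity is trivial if $g\ge2$ or if it fixes a point.

\subsection{The metrics}

Let $h_\tau$ be the standard metric of $J_\tau$, and let $\sigma_\tau$ be the pullback of the spherical metric by $f_\tau$. We use the smooth metrics
\[
\mu=\mu_{\tau,s}=(1-s)h_\tau+s\sigma_\tau,\qquad \tau\in B,\quad 0\le s<1.
\]
Constants below do not depend on $\tau$, $s$ or $n$. We have
\begin{equation}\label{compare}
C^{-1}d_h(\cdot,\Crit f_\tau)^2\,h\le\mu\le Ch .
\end{equation}
Hence a set has small diameter for $\mu$ if and only if it has small diameter for $h$, uniformly in $\tau$ and $s$. Let $\kappa$ be the Gauss curvature of $\mu$ and $\kappa^-$ its negative part.

\begin{lemma}\label{metrics}
There is $\kappa_0>0$ with $\kappa\le\kappa_0$. For all sufficiently small $\rho>0$, every $\mu$-ball $U$ of radius at most $10\rho$ is a convex $\mathrm{CAT}(\kappa_0)$ disc of $h$-diameter less than $\delta$, and
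\[
\int_U\kappa^-\,dA<2\pi+\frac\pi4 .
\]
If the center of $U$ has $h$-distance at least $2\delta$ from $\Crit f$, the integral is less than $\pi/4$.
\end{lemma}

\begin{proof}
In a conformal coordinate $z$, let $\lambda_0,\lambda_1,\lambda$ be the coefficients of $|dz|^2$ in $h_\tau,\sigma_\tau,\mu$. Put $t=s\lambda_1/\lambda\in[0,1]$. Away from the critical points,
\begin{align*}
\nabla\log\lambda&=(1-t)\nabla\log\lambda_0+t\nabla\log\lambda_1,\\
\Delta\log\lambda&\ge(1-t)\Delta\log\lambda_0+t\Delta\log\lambda_1\ge-2\lambda_1 .
\end{align*}
Thus $\kappa=-\Delta\log\lambda/(2\lambda)\le\lambda_1/\min(\lambda_0,\lambda_1)\le\kappa_0$.

A very short closed geodesic would contain a simple geodesic loop bounding a disc of very small area. By Gauss--Bonnet, that disc has total curvature at least $\pi$, which is impossible. So the injectivity radius is bounded below, and uniformly small balls are convex and $\mathrm{CAT}(\kappa_0)$; see \cite[Part II]{BH}.

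For a coordinate disc, $\int\kappa\,dA=-\frac12\oint\partial_\nu\log\lambda$. On a circle of radius $a$ around a simple critical point, the gradient formula gives $\partial_\nu\log\lambda\le2/a+C$. Together with $\kappa\le\kappa_0$, this bounds $\int\kappa^-dA$ over the disc by $2\pi+Ca$. Fix $a$ with $Ca<\pi/4$. Outside any fixed neighborhood of the critical points, $\nabla\log\lambda$ is bounded, so the same formula makes $\int\kappa^-dA$ uniformly small on small discs there. Both integral bounds now follow from \eqref{compare}.
\end{proof}

Consider a geodesic triangle $P$ in such a ball. Let $\alpha$ be one of its angles. Let $\bar\alpha$ and $\alpha_0$ be the corresponding angles of the triangles with the same sides in curvature $0$ and $\kappa_0$. Then $\alpha\le\alpha_0$. The three differences $\alpha_0-\bar\alpha$ are nonnegative, and their sum is at most $C(\diam P)^2$. We fix $\rho$ so small that
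\begin{equation}\label{up}
\alpha\le\bar\alpha+C(\diam P)^2\le\bar\alpha+\frac\pi{100}.
\end{equation}
Applying this to the other two angles and using Gauss--Bonnet, we get
\begin{equation}\label{down}
\bar\alpha\le\alpha+\int_P\kappa^-dA+\frac\pi{50}.
\end{equation}

\begin{lemma}\label{five}
Let $0<t\le\rho$. Among any five points at $\mu$-distance $t$ from a point $z$, two are less than $1.98\,t$ apart. If $d_h(z,\Crit f)\ge2\delta$, the same holds for any three points.
\end{lemma}

\begin{proof}
Order the points cyclically around $z$. Consecutive pairs that subtend an angle less than $\pi$ span triangles with $z$, and these triangles have disjoint interiors. Apply \eqref{down} to them. For any other consecutive pair, $\bar\alpha\le\pi\le\alpha$. So the comparison angles at $z$ sum to less than $4.5\pi$ in the first case and less than $2.7\pi$ in the second. One of them is less than $0.9\pi$, and $2\sin(0.45\pi)<1.98$.
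\end{proof}

\subsection{Ball packings are tame}

Choose vertices $w_1,\dots,w_k$ of $\T_n$ with $w_a\to p_a$ as $n\to\infty$. Let $\Omega_n$ be the set of $(s,\tau,c,r)$, with $0\le s<1$, $\tau$ in the interior of $B$, $c\in M^V$ and $r\in(0,\rho)^V$, such that
\begin{itemize}
\item $c_{w_a}=p_a$ for all $a$, and $d_h(c_i,i)<\delta$ for all $i$;
\item $d_\mu(c_i,c_j)<3\rho$ for $i\sim j$;
\item each face spans a nondegenerate, positively oriented $\mu$-geodesic triangle, and the angles at each $c_i$ sum to $2\pi$.
\end{itemize}
Apart from the equations $c_{w_a}=p_a$, these conditions are open, since the angle sums are always multiples of $2\pi$.

Mapping the faces of $\T_n$ onto the geodesic triangles gives a local homeomorphism $\psi:M\to M$. For large $n$ it moves points by less than $3\delta$. It is then homotopic to the identity, and hence is a homeomorphism.

A \emph{solution} is a point of $\Omega_n$ that satisfies
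\begin{equation}\label{eq}
d_\mu(c_i,c_j)-r_i-r_j=0\qquad(ij\in E).
\end{equation}
The open balls $B(c_i,r_i)$ of a solution are pairwise disjoint. For adjacent vertices this is \eqref{eq}. In a face $ijl$, each point of the side $c_jc_l$ is within $r_j$ of $c_j$ or within $r_l$ of $c_l$, so its distance from $c_i$ is at least $r_i$. Thus each ball lies in the open star of its center, and nonadjacent vertices have disjoint open stars.

The next proposition includes a version of the ring lemma of \cite{RS} that is uniform as $s\to1$.

\begin{proposition}\label{tame}
There is $\Lambda$ such that, for large $n$, the radii of every solution are $\Lambda$-tame. So are the radii of the given packing of $(M,h_n)$.
\end{proposition}

\begin{proof}
Let $n_0$ bound the number of vertices within four edges of any vertex, and put $\eta=1/(200n_0)$. Suppose that $v\sim w$ and $r_w<\eta^{n_0+1}r_v$. Let $S$ be the set of vertices within four edges of $v$. For some $t=\eta^ar_v$ with $0\le a\le n_0$, no vertex of $S$ has its radius in $[\eta t,t)$. Call a vertex of $S$ small if its radius is less than $\eta t$, and large otherwise. Then $w$ is small and $v$ is large.

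Let $I$ be the component of small vertices containing $w$, and let $Q$ be the set of large vertices adjacent to $I$. Put $z=c_w$ and $e=t/100$. Following a path in $I$ gives
\begin{equation}\label{near}
d_\mu(c_l,z)\le r_l+e\qquad(l\in I\cup Q).
\end{equation}
For $l\in Q$, let $y_l$ be the point at distance $t$ from $z$ on the geodesic to $c_l$. Since the balls are disjoint, \eqref{near} gives $d_\mu(y_l,y_{l'})\ge2t-2e=1.98\,t$ for $l\ne l'$. By Lemma \ref{five}, either $|Q|\le2$, or $|Q|\le4$ and $d_h(z,\Crit f)<2\delta$. In the second case the edges between vertices of $S$ lie in $O$ for large $n$.

Let $Q_0$ be the component of $Q$ containing $v$. The full subcomplex on $Q_0$ is contractible. This is clear for at most two vertices. Otherwise the absence of short cycles makes it a tree, a triangle with at most one extra edge, or two adjacent triangles. The boundary of its regular neighborhood is therefore a single circle. Following this circle gives a closed walk in $S\setminus Q$ through all the vertices outside $Q_0$ that are adjacent to $Q_0$. The walk contains $w$, so it lies in $I$. Hence every neighbor $l$ of $v$ lies in $I\cup Q$.

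The triangle $c_vc_lz$ has sides $a_1=r_v+r_l$, $a_2=r_v+r_w$ and $a_3\le r_l+e$. Its comparison angle at $c_v$ satisfies
\[
1-\cos\bar\alpha=\frac{a_3^2-(a_1-a_2)^2}{2a_1a_2}\le\frac{2e\cdot2a_1}{2a_1a_2}\le\frac1{50}.
\]
By \eqref{up}, every edge at $c_v$ makes an acute angle with the direction to $z$. This is impossible, since the angles between consecutive edges are less than $\pi$ and sum to $2\pi$. So ratios of adjacent radii are bounded.

Since $\kappa\le\kappa_0$, the ball at $i$ has area at least $r_i^2/C$. The balls are disjoint, so $\sum r_i^2\le C$. Finally, summing the first inequality of \eqref{up} over the faces at $i$ gives $2\pi\le(2\pi-K_i)+Cr_i^2$, that is, $R_i\le C$.

The same argument applies to $h_n$, where always $|Q|\le2$.
\end{proof}

\section{Existence and convergence}\label{s4}

\subsection{The a priori estimate}

\begin{proposition}\label{apriori}
As $n\to\infty$, the quantities $|\tau|$, $\max r_i$ and $\max d_h(c_i,i)$ tend to $0$, uniformly over all solutions in $\Omega_n$.
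\end{proposition}

\begin{proof}
Take any sequence of solutions with $n\to\infty$, and let $\psi_n$ be the associated homeomorphisms. It suffices to prove the claim for a subsequence, so assume $s\to s_*\in[0,1]$ and $\tau\to\tau_*\in B$. Let $r'$ be the radii of the packing of $(M,h_n)$.

\emph{Equicontinuity.} We use the length--area method, as in \cite{RS}. Fix $x\in M$ and a small $a>0$, and let $n$ be so large that all faces have $h$-diameter less than $a$. Let $L(t)$ be the sum of $\diam_\mu\psi_n(P)$ over the faces $P$ that meet the $h$-circle of radius $t$ around $x$. By tameness, $\sum_P(\diam_\mu\psi_n(P))^2\le C$, and each $P$ has area at least $(\diam_hP)^2/C$. The Cauchy--Schwarz inequality gives
\[
\int_{2a}^{\sqrt a}L(t)\frac{dt}t\le C\sum_P\diam_\mu\psi_n(P)\,\frac{\diam_hP}{d_h(x,P)}\le C\sqrt{\log(1/a)},
\]
where the sum is over the faces meeting the annulus. So one of these circles has an image of $\mu$-diameter at most $C/\sqrt{\log(1/a)}$. By \eqref{compare}, this Jordan curve bounds a disc of small $h$-diameter. It bounds no other disc, because $g\ge1$. Hence $\psi_n$ maps the $a$-neighborhood of $x$ into that disc.

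It follows that $\max r_i\to0$, and that a subsequence of $\psi_n$ converges uniformly to a continuous map $\psi$ homotopic to the identity. This map fixes each $p_a$.

\emph{Conformality.} Suppose $\psi(x)\notin\Crit f_{\tau_*}$. Choose a $J$-holomorphic coordinate near $x$ and a $J_{\tau_*}$-holomorphic coordinate near $\psi(x)$. Let $z_i$ and $\zeta_i$ be the coordinates of $i$ and $c_i$. In these charts, $h_n$ and $\mu$ converge smoothly to nondegenerate conformal metrics. So for a positively oriented face $ijl$ near $x$,
\[
\frac{z_l-z_i}{z_j-z_i}=Z\Big(\frac{r'_j}{r'_i},\frac{r'_l}{r'_i}\Big)+o(1),\qquad
\frac{\zeta_l-\zeta_i}{\zeta_j-\zeta_i}=Z\Big(\frac{r_j}{r_i},\frac{r_l}{r_i}\Big)+o(1),
\]
uniformly in the face. Here $Z$ is the smooth function giving the shape of the Euclidean triangle of three tangent circles, and its arguments stay in $[1/\Lambda,\Lambda]^2$.

For large $n$, the straight triangles $z_iz_jz_l$ triangulate a fixed neighborhood of $x$. Let $\tilde\psi_n$ be the piecewise affine map with $z_i\mapsto\zeta_i$. It converges uniformly to $\psi$. On one triangle,
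\begin{align*}
\int|\bar\partial\tilde\psi_n|&=\tfrac14|z_j-z_i|\,|\zeta_j-\zeta_i|\,\Big|\frac{z_l-z_i}{z_j-z_i}-\frac{\zeta_l-\zeta_i}{\zeta_j-\zeta_i}\Big|\\
&\le C\big(|r_ir'_j-r_jr'_i|+|r_ir'_l-r_lr'_i|\big)+o(1)\,r_ir'_i .
\end{align*}
By Propositions \ref{tame} and \ref{key}, the sum over these triangles tends to $0$. Weyl's lemma shows that $\psi$ is holomorphic near $x$.

Thus $\psi$ is continuous, and holomorphic off the preimage of a finite set. By Rad\'o's theorem it is holomorphic everywhere. It has degree one, so it is a biholomorphism $(M,J)\to(M,J_{\tau_*})$. By (E), $\tau_*=0$ and $\psi$ is the identity.
\end{proof}

\subsection{The degree argument}

For fixed $s$, the system \eqref{eq} has
\[
(6g-6+2k)+2(|V|-k)+|V|=3|V|+6g-6=|E|
\]
unknowns, as many as it has equations.

\begin{lemma}\label{start}
For large $n$ there is exactly one solution with $s=0$, and the Jacobian of \eqref{eq} in $(\tau,c,r)$ is invertible there.
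\end{lemma}

\begin{proof}
The pointed surfaces $(M,h_n,w_1,\dots,w_k)$ converge to $(M,h,p_1,\dots,p_k)$. So there are $\tau\to0$ and isometries $(M,h_n)\to(M,h_\tau)$, homotopic to the identity, with $w_a\mapsto p_a$. By the Arzel\`a--Ascoli theorem and (E), they converge to the identity. They carry the given packings to solutions.

Two solutions with $s=0$ have the same radii, by Theorem \ref{thurston}. They therefore differ by an isometry that fixes each $p_a$ and is homotopic to the identity. By (E), they coincide.

Now take a path $(\tau(t),c(t),r(t))$ through the solution whose velocity lies in the kernel of the Jacobian. Its edge lengths are $r_i(t)+r_j(t)+o(t)$, and its angle sums are $2\pi$. So $\dot r$ is annihilated by the differential of Thurston's curvature map. This differential is invertible in hyperbolic geometry, and in Euclidean geometry its kernel is spanned by $r$ \cite{CL}. In the Euclidean case the area is fixed. Hence $\dot r=0$ in both cases.

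The edge lengths thus change by $o(t)$. Mapping triangle to triangle gives $(1+o(t))$-quasiconformal maps that respect the vertices, so the path has zero velocity in $T_{g,|V|}$. Since $(\tau,c)$ are local coordinates on that space, $\dot\tau=0$ and $\dot c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduced}]
Fix a large $n$. By Proposition \ref{apriori}, all solutions have $\tau$ in a compact subset of the interior of $B$, $r_i\le\rho/2$ and $d_h(c_i,i)\le\delta/2$. The triangles cover $M$, whose $\mu$-diameter is bounded below. With Proposition \ref{tame}, this bounds all radii below by a positive number depending only on $n$.

Let $s_1<1$. In a limit of solutions with $s\le s_1$, the sides $r_i+r_j$ satisfy strict triangle inequalities. So the triangles remain nondegenerate, and they keep their orientations and angle sums. The set of solutions with $s\le s_1$ is therefore compact in $\Omega_n$. By Lemma \ref{start} and homotopy invariance of the degree modulo two, there is a solution for every $s<1$.

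Let $s\to1$, and pass to a subsequence along which $(\tau,c,r)$ converges, with $\tau\to\tau_n$. The distances $d_\mu$ converge uniformly to the length metric pulled back by $\Phi_n=f_{\tau_n}$. Indeed, the metrics converge in ratio outside small discs around the critical points, and these discs have uniformly small diameter.

By \eqref{compare} the geodesic edges are equicontinuous, so along a further subsequence they converge to shortest paths of length $r_i+r_j$. The inequalities $d_\mu(c_i,c_j)\ge r_i+r_j$ for $i\ne j$ pass to the limit, and the limit radii are positive. Thus Definition \ref{dmf} holds.

The bounds of Proposition \ref{apriori} also pass to the limit, which gives the convergence statement. Finally, $p_a$ is the center of the ball at $w_a$. For large $n$ the closure of this ball contains no other critical point, so $p_a$ is traditional.
\end{proof}

This completes the proof of Theorem \ref{mainA}.

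\section{Discrete Weierstrass functions}\label{s5}

Let $\T,\Gamma,\omega$ be as in Theorem \ref{mainB}. Removing $v_4$ destroys the symmetry, so we first construct a symmetric spherical metric and recover the hyperbolic label afterwards.

\subsection{An exact area element}

Let $N=V\sqcup F$ be the set of \emph{nodes}. Join each face to its three vertices by \emph{links}, and let $\mathcal L$ be the set of links. In this section $i\sim j$ refers to links. Put $b_i=4$ for $i\in\omega$ and $b_i=2$ for all other nodes, and write $b(S)=\sum_{i\in S}b_i$. On the torus $|F|=2|V|$, so
\begin{equation}\label{count}
b(N)=|\mathcal L|+8 .
\end{equation}
For $u\in\mathbb R^N$, put $r_i=e^{u_i}$ and
\[
K_i=\pi b_i-2\sum_{j\sim i}\arctan\frac{r_j}{r_i},\qquad
A_i=2\sum_{j\sim i}\arctan(r_ir_j),\qquad R_i=\frac{K_i}{A_i}.
\]
Here $K_i$ is the defect, relative to the target angle $\pi b_i$, of the surface glued from Euclidean right kites with sides $r_i,r_j$. For small radii, $A_i$ is asymptotic to twice the area of the kites at $i$. By \eqref{count}, $\sum K_i=8\pi$.

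\begin{proposition}\label{holonomy}
If $u$ is $\Gamma$-invariant and $R\equiv1$, there is a packing as in Theorem \ref{mainB}(1) with spherical radii $2\arctan r_v$. The group $\Gamma$ acts on it by the half-turns about three perpendicular axes.
\end{proposition}

\begin{proof}
Put $s_i=2\arctan r_i\in(0,\pi)$. If discs $D_i,D_j$ with these radii are orthogonal, the arc $\partial D_i\cap D_j$ subtends an angle $2\varphi_{ij}$ at the center of $D_i$, where $\cot\varphi_{ij}=\sin s_i\cot s_j$. Equivalently,
\[
\varphi_{ij}=\arctan(r_j/r_i)+\arctan(r_ir_j).
\]
So $R_i=1$ says that $\sum_{j\sim i}2\varphi_{ij}=\pi b_i$.

For a face $P$, divide the boundary of a disc $D_P$ of radius $s_P$ into three arcs of angles $2\varphi_{Pv}$, in positive order. The orthogonal discs that cut out these arcs have radii $s_v$ and are mutually externally tangent. Their interstice in $D_P$ has sides that subtend the angles $2\varphi_{vP}$.

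The configurations of two adjacent faces are matched by a unique rotation. Going around a vertex $v$ gives the rotation by $\pi b_v$, which is the identity. We obtain a packing of the universal cover of $\T$ with the required winding numbers. It is equivariant under a homomorphism
\[
\varrho:\pi_1(M/\Gamma)=\mathbb Z^2\to SO(3).
\]
Its discs and interstices define an equivariant map $\Phi$ from the universal cover to $\Sph$. This map gives the torus $M/\Gamma$ a complex structure, and it has exactly one critical point modulo $\mathbb Z^2$, a simple one.

Two commuting rotations either have a common axis or are half-turns about perpendicular axes. Suppose that the image of $\varrho$ has a common axis, with ends $\zeta=0,\infty$ in a stereographic coordinate. Then $\Phi^*(d\zeta/\zeta)$ descends to a meromorphic $1$-form on $M/\Gamma$. Let $n_0$ and $n_\infty$ count the zeros and poles of $\Phi$ modulo $\mathbb Z^2$, with multiplicity. The residue theorem gives $n_0=n_\infty$. The divisor of the form has degree $1-n_0-n_\infty$, which is odd. On a torus it must have degree $0$, a contradiction.

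So the image of $\varrho$ is a Klein four-group, and its kernel is $2\mathbb Z^2=\pi_1(M)$. The packing therefore descends to $\T$.
\end{proof}

\begin{remark}
For smooth spherical tori with one cone angle $4\pi$, this Klein four-group is known from the theory of the Lam\'e equation; see \cite{CLW}.
\end{remark}

\subsection{The Ricci potential and the Ricci flow}

Let $G(t)=\int_{-\infty}^t\arctan e^y\,dy$, and put
\[
\mathcal F(u)=\pi\sum_ib_iu_i+\sum_{ij\in\mathcal L}\Big[G(u_i-u_j)+G(u_j-u_i)-\frac\pi2(u_i+u_j)-2G(u_i+u_j)\Big].
\]
Then $\partial\mathcal F/\partial u_i=K_i-A_i$. This is the spherical circle pattern functional used in \cite{BHS}. It is not convex. We regard it as a Ricci potential for the area element $A$, in the sense of \cite[\S5]{GX}.

Call $u$ \emph{normalized} if $\sum A_i=8\pi$, and let $\Sigma$ be the set of normalized $\Gamma$-invariant vectors. Along each line $u+t(1,\dots,1)$, the sum $\sum A_i$ increases from $0$ to $2\pi|\mathcal L|>8\pi$ with positive derivative. So $\Sigma$ is nonempty, and there is a unique smooth function $\lambda$ on $\Sigma$ for which the flow
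\begin{equation}\label{flow}
\frac{du_i}{dt}=(1-R_i)A_i+\lambda(u)
\end{equation}
preserves $\Sigma$. Since $\sum(K_i-A_i)=0$ on $\Sigma$,
\begin{equation}\label{decay}
\frac{d\mathcal F}{dt}=-\sum_i(K_i-A_i)^2 .
\end{equation}

For $u\in\Sigma$, put $x_{ij}=\frac2\pi\arctan(r_ir_j)$, so that $\sum_{\mathcal L}x_{ij}=4$. For $S\subset N$, let $e(S)$ be the number of links with both ends in $S$, and put
\[
q(S)=e(S)-b(S)+\sum_{i\in S}\sum_{j\sim i}x_{ij}.
\]
By \eqref{count}, $q(N)=0$.

\begin{lemma}\label{comb}
Assume condition (3) of Theorem \ref{mainB}. Then $q(S)\le-1$ for every nonempty proper $\Gamma$-invariant set $S\subset N$.
\end{lemma}

\begin{proof}
If $e(S)=0$, the double sum is at most $4$ and $b(S)\ge8$, so the claim holds. Assume $e(S)>0$. Put $W=N\setminus S$, and let $\ell(W)$ be the number of links that meet $W$. By \eqref{count},
\[
q(S)\le e(S)-b(S)+8=b(W)-\ell(W).
\]
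The right side is an integer. Suppose that it is nonnegative.

Let $I=W\cap V$. We have $I\ne V$ because $e(S)>0$. Also $I\ne\emptyset$, since otherwise $\ell(W)=3|W|>b(W)$. Let $t(I)$ be the number of faces with a vertex in $I$. Counting links face by face gives
\begin{equation}\label{faces}
0\ge\ell(W)-b(W)=|F\cap W|+\sum_{P\in F\setminus W}|P\cap I|-b(I)\ge t(I)-b(I).
\end{equation}
So some component $I'$ of $I$ in the $1$-skeleton of $\T$ satisfies $t(I')\le b(I')$.

Let $U$ be the open star of $I'$, and let $L$ be the number of faces with exactly one vertex in $I'$. This is the total length of the boundary walks of $U$. Exactly $(3t(I')-L)/2$ edges meet $I'$, so $t(I')-2|I'|=L-2\chi(U)$. Hence
\[
L\le2\chi(U)+2m,\qquad m=|I'\cap\omega| .
\]
Let $\nu$ be the order of the stabilizer of $U$ in $\Gamma$. Then $m\in\{0,\nu\}$, and $\nu$ divides $\chi(U)$. If the frontier of $U$ is a forest, then $U$ is its complement and has genus one. So if $U$ is a disc or an annulus, its frontier contains a cycle and $L\ge3$. There are three cases.

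\emph{Case $\chi(U)=1$.} Then $\nu=1$, $m=1$ and $L\le4$. The boundary walk contains a cycle and has length at most $4$, so it is a simple closed path. It avoids $\omega$, because $\omega\subset I$ by invariance. This contradicts (3).

\emph{Case $\chi(U)=0$.} The stabilizer is the deck group of a covering of annuli. It is therefore cyclic and preserves each end. Since $3\le L\le2\nu$, we get $\nu=2$ and $L\le4$. Each boundary walk is invariant under a free involution, so its image is neither a vertex nor a single edge. Both walks then have length at least $3$, a contradiction.

\emph{Case $\chi(U)<0$.} Then $\chi(U)\le-\nu$, which forces $L=0$ and $t(I')=b(I')$. So $U$ is the complement of finitely many vertices. Hence $I=I'$, and every face has at least two vertices in $I$. Now \eqref{faces} forces $F\subset W$, which contradicts $e(S)>0$.
\end{proof}

\begin{proposition}\label{proper}
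Assume condition (3) of Theorem \ref{mainB}. Every solution of \eqref{flow} in $\Sigma$ exists for all $t\ge0$ and stays in a compact set. All its limit points satisfy $R\equiv1$.
\end{proposition}

\begin{proof}
Both $G(t)-\frac\pi2\max(t,0)$ and $G(t)-t\arctan e^t$ are bounded. So for $u\in\Sigma$,
\begin{align*}
\frac1\pi\mathcal F(u)+C&\ge\sum_ib_iu_i-\sum_{ij\in\mathcal L}\big[\min(u_i,u_j)+x_{ij}(u_i+u_j)\big]\\
&=-\int_{\min u}^{\max u}q(\{i:u_i>t\})\,dt\ \ge\ \max u-\min u .
\end{align*}
The equality uses $q(N)=0$, and the last step is Lemma \ref{comb}. On $\Sigma$, a bound on $\max u-\min u$ bounds $u$. Thus $\mathcal F|_\Sigma$ has compact sublevel sets, and the claims follow from \eqref{decay}.
\end{proof}

\subsection{Proof of Theorem \ref{mainB}}

We first recall the standard argument that a Weierstrass label is unique; compare \cite{St}. Suppose that one label exceeds another exactly on a nonempty set $I$ of interior vertices. In a hyperbolic triangle that meets $I$, the sum of the angles at the vertices in $I$ is strictly decreasing in their radii and nondecreasing in the other radii. So the two labels have different total angle sums over $I$, a contradiction.

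\emph{(1) implies (2).} By the Riemann--Hurwitz formula, the associated covering has degree two. The piece at $v_4$ covers $D_{v_4}$ twice, so it is the full preimage of $D_{v_4}$. Apply a M\"obius transformation that takes the complement of $D_{v_4}$ to the unit disc. All other discs and all interstices then lie in the closed unit disc. The neighbors of $v_4$ become horocycles, and the remaining discs miss the unit circle. Their hyperbolic radii form a Weierstrass label. Its layout is the packing itself, so its holonomy is trivial. Since the label is unique and determines its layout up to isometry, the packing is unique up to M\"obius transformations.

\emph{(2) implies (3).} Suppose that a path of length $l\le4$ violates (3). After applying an element of $\Gamma$, we may assume that the enclosed vertex of $\omega$ is $v_1$. The closed disc then misses $v_4$, so none of its $j$ interior vertices is adjacent to $v_4$. It consists of $l-2+2j$ hyperbolic triangles, each with angle sum less than $\pi$. The angles at its interior vertices sum to $2\pi(j+1)$. Hence $l>4$, a contradiction.

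\emph{(3) implies (4).} By Proposition \ref{proper}, it suffices to show that at most one point of $\Sigma$ satisfies $R\equiv1$. Two such points give packings by Proposition \ref{holonomy}, and these differ by a M\"obius transformation, as shown above. This transformation conjugates the two actions of $\Gamma$. Each action has the center of the unit ball as its only fixed point in hyperbolic space, so the transformation is a rotation. The discs $D_v$ and $D_P$ therefore have the same radii in both packings, and the two points coincide.

\emph{(4) implies (1).} By \eqref{decay}, the limit of the flow satisfies $R\equiv1$. Apply Proposition \ref{holonomy}.

Finally, suppose that a Weierstrass label exists. Then (1) holds, and by uniqueness the label is the one constructed from the packing. Its holonomy is trivial, which proves Conjecture \ref{conj}. \qed

\section{Some questions}\label{s6}

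\begin{enumerate}
\item Is the discrete function in Theorem \ref{reduced} unique near $f$, once the vertices $w_1,\dots,w_k$ are chosen? The degree argument gives only existence.
\item Can the bound on vertex degrees in Theorem \ref{mainA} be removed? Which coarse triangulations carry a discrete meromorphic function of a given degree?
\item Is $3g$ the least number of generalized branch points that suffices for all fine triangulations? It agrees with a count of parameters, but Theorem \ref{mainB} shows that special triangulations need fewer.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ACS} J. Ashe, E. Crane, K. Stephenson, \emph{Circle packing with generalized branching}, J. Anal. 24 (2016); arXiv:1607.03404.
\bibitem{BHS} A. I. Bobenko, T. Hoffmann, B. A. Springborn, \emph{Minimal surfaces from circle patterns: geometry from combinatorics}, Ann. of Math. 164 (2006), 231--264.
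\bibitem{BS1} P. L. Bowers, K. Stephenson, \emph{A branched Andreev--Thurston theorem for circle packings of the sphere}, Proc. London Math. Soc. 73 (1996), 185--215.
\bibitem{BS2} P. L. Bowers, K. Stephenson, \emph{Uniformizing dessins and Bely\u{\i} maps via circle packing}, Mem. Amer. Math. Soc. 170 (2004).
\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{CLW} C.-L. Chai, C.-S. Lin, C.-L. Wang, \emph{Mean field equations, hyperelliptic curves and modular forms: I}, Camb. J. Math. 3 (2015), 127--274.
\bibitem{CL} B. Chow, F. Luo, \emph{Combinatorial Ricci flows on surfaces}, J. Differential Geom. 63 (2003), 97--129.
\bibitem{Cr} E. Crane, \emph{Branched circle packings as discrete rational maps}, lecture at the Fields Institute, April 2021.
\bibitem{Du} T. Dubejko, \emph{Branched circle packings and discrete Blaschke products}, Trans. Amer. Math. Soc. 347 (1995), 4073--4103.
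\bibitem{GX} H. Ge, X. Xu, \emph{A combinatorial Yamabe problem on two and three dimensional manifolds}, arXiv:1504.05814.
\bibitem{Ke} J. A. Kelner, \emph{Spectral partitioning, eigenvalue bounds, and circle packings for graphs of bounded genus}, SIAM J. Comput. 35 (2006), 882--902.
\bibitem{RS} B. Rodin, D. Sullivan, \emph{The convergence of circle packings to the Riemann mapping}, J. Differential Geom. 26 (1987), 349--360.
\bibitem{Sch} O. Schramm, \emph{Existence and uniqueness of packings with specified combinatorics}, Israel J. Math. 73 (1991), 321--341.
\bibitem{Se} E. Sernesi, \emph{Deformations of algebraic schemes}, Springer, 2006.
\bibitem{St} K. Stephenson, \emph{Introduction to circle packing}, Cambridge University Press, 2005.
\bibitem{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, Chapter 13.
\end{thebibliography}

\end{document}
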